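\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand\ft{\mathbb{FT}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem 1.1}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Projectivity of Tropical Polytopes by Counting Generators]{Projectivity of Tropical Polytopes \\ by Counting Generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Izhakian, Johnson and Kambites characterised the tropical polytopes which are projective modules as those whose pure dimension, generator dimension and dual dimension agree. We give a short, self-contained proof of their theorem. In one direction, a dual basis identifies a projective polytope with an ordinary convex polyhedron having an interior point. In the other, the pigeonhole principle produces a dual basis.
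\end{abstract}

\maketitle

\section{Introduction}

Tropical algebra is the algebra of the semiring $\ft$ of real numbers, in which maximum serves as addition and the usual sum as multiplication. It is used in optimisation, scheduling and combinatorial geometry \cite{Butkovic,DS}. Among its basic objects are the \textit{tropical polytopes}, that is, the non-empty finitely generated submodules of $\ft^n$. A polytope is both a module and a subset of Euclidean space, and one would like to read its algebraic properties from its shape.

Three measures of the size of a polytope $X$ are relevant here. Its \textit{generator dimension} is the least number of elements which generate it as a module. Its \textit{dual dimension} is the least number which generate it using scaling and greatest lower bounds, the latter being taken inside $X$. Lastly, $X$ has \textit{pure dimension} $k$ if each of its non-empty relatively open subsets has topological dimension $k$. Izhakian, Johnson and Kambites \cite[Theorem~1.1]{IJK} discovered that these numbers detect projectivity.

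\begin{theorem}\label{thm_main}
A tropical polytope $X \subseteq \ft^n$ is projective as an $\ft$-module if and only if, for some $k$, it has pure dimension $k$, generator dimension $k$ and dual dimension $k$.
\end{theorem}

The proof in \cite{IJK}, which is the only one we know in the literature, has an algebraic and a geometric part. The algebraic part passes through the duality of row and column spaces, free modules, Green's relations and von Neumann regularity. The geometric part rests on the cell decomposition of Develin and Sturmfels and their formula for the dimension of a cell \cite{DS}. Purity is obtained by perturbing a point whose type is a minimal counterexample \cite[Lemmas~6.2--6.4]{IJK}, and the converse by following a cycle of a permutation to show that there is at most one cell of top dimension \cite[Lemma~6.6]{IJK}.

Our purpose is to prove Theorem~\ref{thm_main} without any of this. The perturbation argument is replaced by taking an average. The converse becomes a count: each of $k$ coordinates requires a non-empty set of generators, purity makes these sets disjoint, and only $k$ generators are available. The only results we assume are the basic properties of topological dimension listed in Section~\ref{sec_prelim}.

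Several of the ingredients are known. Lemma~\ref{lem_dual} is \cite[Theorem~3.2]{IJK}; we give it a direct proof, using the residuation maps familiar from \cite{CGQ}. Lemma~\ref{lem_basis} is the dual basis lemma of ring theory \cite[\S 2]{Lam}, carried over to $\ft$. The polyhedron in Proposition~\ref{prop_forward} is the column space of a Kleene star. Its convexity, and the use of an ordinary combination of the columns to make its inequalities strict, go back at least to Sergeev, Schneider and Butkovi\v{c} \cite{SSB}. See also \cite[Section~3]{JK} for the condition \eqref{eq_strict}, and \cite{Macpherson} for a classification of projective modules by such polyhedra.

The work closest to our converse is that of Allamigeon and Katz \cite[Section~3.1]{AK}. Building on the description of extremal points in \cite{BSS,GK}, they show that a polytope is the closure of its interior exactly when every extremal point has a single ``extremality type''. The disjointness step in Proposition~\ref{prop_converse} is the easier half of their lemma, and we prove it by a variant of their argument. What we add is the observation that disjointness and counting yield a dual basis, together with an arrangement of the whole proof which needs no theory of matrices or cells.

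The article is organised as follows. Section~\ref{sec_prelim} fixes notation, and Section~\ref{sec_dual} identifies dual dimension with embedding dimension. Section~\ref{sec_proj} shows that projective polytopes have pure dimension. Section~\ref{sec_geometry} contains the counting argument and the proof of Theorem~\ref{thm_main}, and Section~\ref{sec_examples} illustrates the count in $\ft^3$.

\section{Preliminaries}\label{sec_prelim}

An \textit{$\ft$-module} is a commutative semigroup $(M,\oplus)$ with a scaling action of the group $(\mathbb{R},+)$ such that $\lambda(x \oplus y) = \lambda x \oplus \lambda y$ and $\max(\lambda,\mu)\,x = \lambda x \oplus \mu x$. A map is \textit{linear} if it respects $\oplus$ and scaling, and an \textit{embedding} is an injective linear map. A module $X$ is \textit{projective} if, whenever $g : X \to M$ and $h : N \to M$ are linear with $h$ surjective, there is a linear map $g' : X \to N$ with $h \circ g' = g$.

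In $\ft^n$ the sum $x \oplus y$ is the componentwise maximum, $\lambda x$ is obtained by adding $\lambda$ to every coordinate of $x$, and $\leq$ is the componentwise order. Subscripts on vectors denote coordinates, and superscripts distinguish different vectors. The symbols $+$, $-$ and $\cdot$ have their ordinary meanings.

Suppose $v^1, \dots, v^k$ generate a polytope $X$. Every element of $X$ has the form $\bigoplus_{i=1}^k \lambda_i v^i$ with all $\lambda_i$ real, because a generator missing from a sum can be inserted with a sufficiently negative coefficient. Any $x, y \in X$ have a greatest lower bound in $X$, obtained by taking each $\lambda_i$ maximal subject to $\lambda_i v^i \leq x$ and $\lambda_i v^i \leq y$. Scaling preserves greatest lower bounds. Hence the dual dimension of $X$ is the least size of a set $U \subseteq X$ such that each element of $X$ is the greatest lower bound in $X$ of finitely many scalings of members of $U$.

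We use three standard facts about topological dimension \cite[Chapters~III and~IV]{HW}: it is preserved by homeomorphisms, it does not increase on passing to a subspace, and it equals $m$ for $\mathbb{R}^m$ (and so for an open ball in $\mathbb{R}^m$).

The order on a polytope is determined by its module structure, since $x \leq y$ means $x \oplus y = y$. So is the distance $\max_p |x_p - y_p|$, since it is the least $\lambda$ with $x \leq \lambda y$ and $y \leq \lambda x$. Thus an isomorphism of polytopes is an order isomorphism and an isometry, and \textit{all the properties in Theorem~\ref{thm_main} are invariant under isomorphism}.

\section{Dual Dimension}\label{sec_dual}

We need just one fact about dual dimension.

\begin{lemma}\label{lem_dual}
The dual dimension $d$ of a polytope $X$ is the least $m$ such that $X$ embeds in $\ft^m$.
\end{lemma}

\begin{proof}
Suppose $X$ embeds in $\ft^m$, and identify it with its image. Take generators $v^1, \dots, v^k$, and for $1 \leq p \leq m$ put
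$$u^p = \bigoplus_{i=1}^k (-v^i_p)\, v^i \in X .$$
The inequality $x \leq x_p u^p$ holds when $x$ is a generator, and so by linearity for all $x \in X$. It is an equality in coordinate $p$, since $u^p_p = 0$. Therefore $x$ is the componentwise minimum of $x_1 u^1, \dots, x_m u^m$, and in particular their greatest lower bound in $X$. Hence $d \leq m$.

Conversely, let $z^1, \dots, z^d$ generate $X$ under scaling and greatest lower bounds. Define a linear map $g : X \to \ft^d$ by $g(x)_j = \max_p (x_p - z^j_p)$, so that $x \leq \lambda z^j$ if and only if $g(x)_j \leq \lambda$. If $g(x) = g(y)$, then $x$ and $y$ lie below the same scalings of the $z^j$. As $x$ is the greatest lower bound of some of these, $y \leq x$; by symmetry $x = y$. So $g$ is an embedding.
\end{proof}

\section{Projectivity and Dual Bases}\label{sec_proj}

In this section we express projectivity by a single identity, and deduce from it that projective polytopes have pure dimension.

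\begin{lemma}\label{lem_basis}
A polytope $X$ generated by $v^1, \dots, v^k$ is projective if and only if there are linear maps $f_1, \dots, f_k : X \to \ft$ such that
\begin{equation}\label{eq_basis}
x = \bigoplus_{i=1}^k f_i(x)\, v^i \qquad \text{for all } x \in X.
\end{equation}
\end{lemma}

\begin{proof}
If $X$ is projective then the linear surjection $\ft^k \to X$, $y \mapsto \bigoplus_i y_i v^i$, has a linear right inverse, whose coordinates satisfy \eqref{eq_basis}. Conversely, assume \eqref{eq_basis}. Given linear maps $g : X \to M$ and $h : N \to M$ with $h$ surjective, choose $a^i \in N$ with $h(a^i) = g(v^i)$. Then $g'(x) = \bigoplus_i f_i(x)\, a^i$ is linear and $h \circ g' = g$.
\end{proof}

\begin{proposition}\label{prop_forward}
A projective polytope $X$ of generator dimension $k$ embeds in $\ft^k$ and has pure dimension $k$.
\end{proposition}

\begin{proof}
Take generators $v^1, \dots, v^k$ and maps $f_i$ satisfying \eqref{eq_basis}. That identity shows that $f = (f_1, \dots, f_k) : X \to \ft^k$ is an embedding. Put $E_{ij} = f_i(v^j)$, so that $v^i = \bigoplus_j E_{ji} v^j$ for each $i$.

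Fix $i$. Since $v^i$ is not a combination of the other generators, there is a coordinate $p$ with $E_{ji} + v^j_p < v^i_p$ for all $j \neq i$. This coordinate must be attained by the remaining term $E_{ii} v^i$. Also $E_{ij} + v^i_p \leq v^j_p$, because $E_{ij} v^i \leq v^j$. Hence
\begin{equation}\label{eq_strict}
E_{ii} = 0 \qquad \text{and} \qquad E_{ij} + E_{ji} < 0 \quad \text{for } j \neq i.
\end{equation}

We claim that $f(X)$ is the ordinary convex polyhedron
$$P = \lbrace y \in \mathbb{R}^k \mid y_i - y_j \geq E_{ij} \text{ for all } i \neq j \rbrace .$$
Applying $f_i$ to $x \geq f_j(x) v^j$ shows that $f(X) \subseteq P$. Conversely, if $y \in P$ then $f_i(\bigoplus_j y_j v^j) = \max_j (y_j + E_{ij}) = y_i$ for each $i$, so $y \in f(X)$.

By \eqref{eq_strict}, the inequality $y_i - y_j \geq E_{ij}$ is strict at the point $y = f(v^i)$, where $y_i - y_j = -E_{ji}$. So the ordinary average $c$ of $f(v^1), \dots, f(v^k)$ satisfies all the inequalities of $P$ strictly, as does $(1-t) \cdot y + t \cdot c$ for any $y \in P$ and $0 < t \leq 1$. Every point of $P$ is therefore a limit of interior points, and every non-empty relatively open subset of $P$ contains a ball of $\mathbb{R}^k$. Thus $P$, and with it $X$, has pure dimension $k$.
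\end{proof}

\section{Geometric Characterisation of Projectivity}\label{sec_geometry}

We turn to the converse. For $v \in \ft^k$ and a coordinate $p$, consider the closed \textit{sector}
$$S_p(v) = \lbrace x \in \ft^k \mid x_q - x_p \geq v_q - v_p \text{ for all } q \rbrace .$$
Equivalently, $x \in S_p(v)$ if some scaling of $v$ lies below $x$ and agrees with $x$ in coordinate $p$. Two properties can be read off from the inequalities:
\begin{itemize}
\item[(a)] if $v \in S_p(w)$ then $S_p(v) \subseteq S_p(w)$;
\item[(b)] if $x \in S_p(v) \cap S_q(v)$ then $x_q - x_p = v_q - v_p$.
\end{itemize}

\begin{proposition}\label{prop_converse}
Let $X \subseteq \ft^k$ be a polytope of pure dimension $k$, generated by a set $V$ of $k$ vectors. Then there are $w^1, \dots, w^k \in X$ with $w^p_p = 0$ for each $p$ and
\begin{equation}\label{eq_coords}
x = \bigoplus_{p=1}^k x_p\, w^p \qquad \text{for all } x \in X.
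\end{equation}
\end{proposition}

\begin{proof}
When $x \in X$ is written as a combination of $V$, some term agrees with $x$ in coordinate $p$. So for each $p$ the sectors $S_p(v)$ with $v \in V$ cover $X$. Choose a subset $V_p \subseteq V$, minimal under inclusion, such that the sectors $S_p(v)$ with $v \in V_p$ still cover $X$.

We show that $V_1, \dots, V_k$ are pairwise disjoint. Let $v \in V_p$. By (a) and minimality, $v$ lies in no other sector of the chosen cover. These other sectors are closed and finite in number, so all points of $X$ sufficiently near $v$ avoid them, and hence lie in $S_p(v)$. If also $v \in V_q$ with $q \neq p$, then by (b) a neighbourhood of $v$ in $X$ lies in the hyperplane $x_q - x_p = v_q - v_p$. This neighbourhood has dimension at most $k-1$, contrary to purity.

The $V_p$ are thus $k$ disjoint non-empty subsets of a $k$-element set, so each is a singleton. Let $w^p$ be the member of $V_p$, scaled so that $w^p_p = 0$. Then $X \subseteq S_p(w^p)$, which says that every $x \in X$ satisfies $x_p w^p \leq x$, with equality in coordinate $p$. Taking the maximum over $p$ gives \eqref{eq_coords}.
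\end{proof}

The theorem from the introduction now follows.

\begin{maintheorem}
A tropical polytope $X \subseteq \ft^n$ is projective as an $\ft$-module if and only if, for some $k$, it has pure dimension $k$, generator dimension $k$ and dual dimension $k$.
\end{maintheorem}

\begin{proof}
Let $X$ be projective, with generator dimension $k$. By Proposition~\ref{prop_forward}, it embeds in $\ft^k$ and has pure dimension $k$. Having topological dimension $k$, it cannot embed in $\ft^m$ for $m < k$. So its dual dimension is $k$ by Lemma~\ref{lem_dual}.

Conversely, suppose all three dimensions equal $k$. By Lemma~\ref{lem_dual} we may assume that $X \subseteq \ft^k$. Proposition~\ref{prop_converse} then gives \eqref{eq_coords}, which is \eqref{eq_basis} for the generators $w^p$ and the coordinate functions. By Lemma~\ref{lem_basis}, $X$ is projective.
\end{proof}

Call a polytope \textit{min-plus convex} if it is closed under componentwise minimum. The same arguments give the following statement which, together with Theorem~\ref{thm_main}, contains the order-theoretic characterisations of projectivity in \cite[Theorems~1.4 and~1.5]{IJK}.

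\begin{corollary}\label{cor_order}
Every min-plus convex polytope is projective. A projective polytope of generator dimension $k$ is isomorphic to a min-plus convex polytope in $\ft^k$, and is itself min-plus convex if it lies in $\ft^k$.
\end{corollary}

\begin{proof}
If $X \subseteq \ft^k$ is min-plus convex, let $w^p \in X$ be the componentwise minimum of the vectors $(-v_p)v$, where $v$ runs through a finite generating set. Then $w^p_p = 0$ and $X \subseteq S_p(w^p)$, so \eqref{eq_coords} holds and $X$ is projective.

If $X$ is projective of generator dimension $k$, it is isomorphic to the polyhedron $P$ in the proof of Proposition~\ref{prop_forward}. If moreover $X \subseteq \ft^k$, then Proposition~\ref{prop_converse} gives $X = \bigcap_p S_p(w^p)$. Both sets are defined by inequalities of the form $y_i \geq y_j + \alpha$, and these are preserved by componentwise minimum.
\end{proof}

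\section{Examples}\label{sec_examples}

We finish by computing the sets $V_p$ for three polytopes in $\ft^3$.

First let $v^1 = (1,0,0)$, $v^2 = (0,1,0)$ and $v^3 = (0,0,1)$. These generate the set of $x$ with $|x_p - x_q| \leq 1$ for all $p$ and $q$, whose section by the plane $x_3 = 0$ is a hexagon. Here $V_p = \lbrace v^p \rbrace$ for each $p$, so \eqref{eq_coords} holds and the polytope is projective.

Next let $v^1 = (-1,0,0)$, $v^2 = (0,-1,0)$ and $v^3 = (0,0,-1)$. The section now consists of three segments meeting at a point. We have $V_p = \lbrace v^q \mid q \neq p \rbrace$, so the sets overlap. For instance $v^3 \in V_1 \cap V_2$, and correspondingly $x_1 = x_2$ at all points of the polytope near $v^3$.

Finally let $v^1 = (2,0,0)$, $v^2 = (0,2,0)$, $v^3 = (1,0,0)$ and $v^4 = (0,1,0)$. The section is the L-shaped region $[0,2]^2 \setminus [0,1)^2$, so the polytope has pure dimension $3$. The sets $V_1 = \lbrace v^1 \rbrace$, $V_2 = \lbrace v^2 \rbrace$ and $V_3 = \lbrace v^3, v^4 \rbrace$ are disjoint, but the fourth generator leaves room for $V_3$ to have two members. The polytope omits the minimum of $v^3$ and $v^4$, so by Theorem~\ref{thm_main} and Corollary~\ref{cor_order} it is not projective.

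\end{document}
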